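# A short proof of representation stability for amenable quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brannan, Matsuda and Séguin proved that, for $\varepsilon<1/2$, every unitary $\varepsilon$-representation of a compact or amenable discrete quantum group lies within $\varepsilon+4\varepsilon^2$ of a unitary representation. We give a short proof with the same range and the same bound. It uses only coassociativity, an invariant mean, polar decomposition and the Cauchy–Schwarz inequality for states. It therefore applies to all amenable locally compact quantum groups. A separate short argument improves the bound to $\varepsilon+\varepsilon^3$.

## 1. Introduction

Let $A$ be a von Neumann algebra and let $\Delta:A\to A\bar\otimes A$ be a unital normal $*$-homomorphism with $(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$. A *right invariant mean* is a state $\eta$ on $A$, not necessarily normal, such that
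$$
\eta\big((\iota\otimes\alpha)\Delta(x)\big)=\alpha(1)\,\eta(x)\qquad(x\in A,\ \alpha\in A_*).\tag{1}
$$
A locally compact quantum group $\mathbb G$ is *amenable* if $A=L^\infty(\mathbb G)$ has such a mean. If $\mathbb G$ is compact, its Haar state is one. We need no other facts about quantum groups.

Let $M$ be a nonzero von Neumann algebra. We use leg notation, and for $X\in M\bar\otimes A$ we abbreviate $(\iota\otimes\Delta)(X)$ to $\Delta(X)$. The *defect* of $X$ is
$$
\delta(X)=\|\Delta(X)-X_{12}X_{13}\|.
$$
We call $X$ an *$\varepsilon$-representation* if $\delta(X)\le\varepsilon$. A *unitary representation* is a unitary with defect $0$.

### Previous results

Stability of approximate representations was proved for compact groups by Grove, Karcher and Ruh [GKR] and by de la Harpe and Karoubi [HK]. Kazhdan [K] proved it for amenable groups, and Johnson [J] proved a version for amenable Banach algebras. Burger, Ozawa and Thom [BOT, §3], following Shtern [S], gave a short proof for discrete amenable groups, with the bound $\varepsilon+120\varepsilon^2$ for $\varepsilon<1/10$.

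For quantum groups, the best result I know is the main theorem of [BMS].

> **Theorem (Brannan–Matsuda–Séguin).** Let $\mathbb G$ be a compact or amenable discrete quantum group and let $0\le\varepsilon<\frac12$. For every unitary $\varepsilon$-representation $X\in M\bar\otimes L^\infty(\mathbb G)$ there is a unitary representation $V\in M\bar\otimes L^\infty(\mathbb G)$ with $\|X-V\|\le\varepsilon+4\varepsilon^2$.

Theirs is the only proof I know of. Following De Chiffre, Ozawa and Thom [DOT], it dilates an average of $X$ to a representation in a larger algebra, cuts this down by a spectral projection, and carries the result back to $M$.

The dilation is constructed separately in the two cases. The compact case uses the fundamental unitary. The discrete case uses the antipode, the scaling group, multiplier Hopf algebras, Paschke's dilation theorem, and Kustermans's description of the representations of $L^1_\sharp(\mathbb G)$. For general amenable $\mathbb G$, the stability result in [BMS] assumes that $X$ is already a compression of a representation.

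### What is new

We prove the following from first principles.

**Theorem 1.** *Suppose that $(A,\Delta)$ has a right invariant mean. Let $\varepsilon\ge0$ satisfy $\varepsilon+\varepsilon^2<1$, and let $X\in M\bar\otimes A$ be a unitary $\varepsilon$-representation. Then there is a unitary representation $V\in M\bar\otimes A$ with*
$$
\|X-V\|\le\varepsilon+\frac{\varepsilon^2}{1-\varepsilon-\varepsilon^2}.
$$
*In particular, $\|X-V\|\le\varepsilon+4\varepsilon^2$ if $\varepsilon\le\frac12$.*

This contains the theorem of [BMS] and removes its hypothesis of compactness or discreteness. The complete proof is in Sections 2 and 3. It uses no dilation, no division into cases, and none of the structure theory listed above. Section 4, which is not needed for Theorem 1, improves the bound to $\varepsilon+\varepsilon^3$ for $\varepsilon\le\frac12$.

The scheme is classical: average, take the unitary part, and repeat [K, S, BOT]. See [T] for recursive averaging on groupoids. Our average is Shtern's, in the quantum form used in [BMS]. Two points make the scheme work here at full strength.

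- The computation in [BOT] uses group inverses. We use a cocycle identity instead, which needs only coassociativity.
- We estimate the defect of the unitary part directly, by evaluating at one well-chosen state. This avoids the losses from the triangle inequality and covers the whole range $\varepsilon\le\frac12$.

Lemma 2 and inequality (5) below are standard. Together they give a form of the perturbation bound for unitary polar factors (compare [L]).

## 2. Elementary tools

### Averaging over the second leg

Put $N_k=M\bar\otimes A^{\bar\otimes k}$, with $M$ as the first leg. For $T\in N_{k+1}$ and $\omega\in(N_k)_*$, let $T_\omega\in A$ be the slice obtained by applying $\omega$ to all legs of $T$ except the second. Since $N_k$ is the dual of $(N_k)_*$, the formula
$$
\omega(E(T))=\eta(T_\omega)
$$
defines a unital positive contraction $E:N_{k+1}\to N_k$.

For $x\in N_k$, let $\tilde x\in N_{k+1}$ be $x$ with $1$ inserted as the second leg. Since $(\tilde xT\tilde y)_\omega=T_{\omega(x\,\cdot\,y)}$, we have
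$$
E(\tilde x\,T\,\tilde y)=x\,E(T)\,y.\tag{2}
$$
For $T\in N_2$ we also have
$$
\begin{aligned}
E(T_{123})&=E(T)_{12},\\
E\big((\iota\otimes\Delta\otimes\iota)(T)\big)&=E(T)_{13},\\
E\big((\iota\otimes\iota\otimes\Delta)(T)\big)&=\Delta(E(T)).
\end{aligned}\tag{3}
$$
To prove (3), it suffices to test against normal product functionals $\omega=\rho\otimes\alpha\otimes\beta$, which separate the points of $N_2$. The $\omega$-slices of the three arguments on the left are
$$
\beta(1)\,T_{\rho\otimes\alpha},\qquad
(\iota\otimes\alpha)\Delta(T_{\rho\otimes\beta}),\qquad
T_{\rho\otimes((\alpha\otimes\beta)\circ\Delta)}.
$$
Applying $\eta$, and using (1) for the second slice, gives the values of $\omega$ on the three right-hand sides. Normality of $\eta$ is not used.

### Unitaries and states

Write $\operatorname{Re}x=(x+x^*)/2$. For a unitary $w$ we have $(w-1)^*(w-1)=2-2\operatorname{Re}w$. Hence, for $t\ge0$,
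$$
\|w-1\|\le t\iff\operatorname{Re}w\ge1-t^2/2.\tag{4}
$$
For $\lambda\in\mathbb C$ with $|\lambda|=1$ and real numbers $c,k\ge m>0$, the identity $|\lambda c-k|^2=(c-k)^2+ck|\lambda-1|^2$ gives
$$
m\,|\lambda-1|\le|\lambda c-k|.\tag{5}
$$

**Lemma 2.** *Let $w$ be a unitary in a unital C\*-algebra $B$. There are a state $\phi$ on $B$ and a scalar $\lambda$ of modulus one such that*
$$
|\lambda-1|=\|w-1\|,\qquad\phi(wx)=\lambda\phi(x)\quad(x\in B).
$$

*Proof.* Let $\lambda$ be a point of the spectrum of $w$ farthest from $1$. Evaluation at $\lambda$ is a state on $C^*(w)$. Extend it to a state $\phi$ on $B$. Then $\phi((w-\lambda)(w-\lambda)^*)=0$, so $\phi((w-\lambda)x)=0$ by Cauchy–Schwarz. ∎

## 3. Proof of Theorem 1

**Proposition 3.** *If $X\in N_1$ is unitary and $\delta(X)\le\varepsilon<1$, then there is a unitary $U\in N_1$ with*
$$
\|X-U\|\le\varepsilon,\qquad\delta(U)\le\frac{\varepsilon^2}{1-\varepsilon^2}.
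$$

*Proof.* Put
$$
r=1-\varepsilon^2/2,\qquad C=X_{12}^*\Delta(X),\qquad Y=E(C).
$$

**Step 1: the unitary part of $Y$ is close to $X$.** The unitary $X_{13}^*C$ is within $\varepsilon$ of $1$, so its real part is at least $r$ by (4). Applying $E$ and using (2), we get
$$
\operatorname{Re}(X^*Y)\ge r.
$$
Thus $X^*Y$ and its adjoint are both bounded below by $r$. So $Y$ is an invertible contraction, with polar decomposition
$$
Y=UH,\qquad U\text{ unitary},\qquad r\le H\le1.
$$
Take $\phi$ and $\lambda$ from Lemma 2 for the unitary $X^*U$. Then
$$
r\le\operatorname{Re}\phi(X^*UH)=\phi(H)\operatorname{Re}\lambda.
$$
Since $0<\phi(H)\le1$, we have $\operatorname{Re}\lambda\ge r$. By (4), $\|X-U\|=|\lambda-1|\le\varepsilon$.

**Step 2: the cocycle identity.** By coassociativity,
$$
C_{123}\,(\iota\otimes\Delta\otimes\iota)(C)
=X_{12}^*\,(\iota\otimes\Delta\otimes\iota)(\Delta(X))
=(\iota\otimes\iota\otimes\Delta)(C).\tag{6}
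$$
(For a group, $C(t,s)=X(t)^*X(ts)$, and (6) reads $C(t,s)\,C(ts,s')=C(t,ss')$.)

Define unitaries $P,Q\in N_3$ and $w\in N_2$ by
$$
P=U_{13}^*\,C_{123},\qquad
Q=(\iota\otimes\Delta\otimes\iota)(C)\,U_{14}^*,\qquad
w=U_{12}^*\,\Delta(U)\,U_{13}^*.
$$
Note that $\|w-1\|=\delta(U)$. Inserting a second leg turns $U_{12}$ into $U_{13}$ and $U_{13}$ into $U_{14}$. Hence (2), (3) and (6) give
$$
\begin{aligned}
E(P)&=U_{12}^*Y_{12}=H_{12},\\
E(Q)&=Y_{13}U_{13}^*=(UHU^*)_{13},\\
E(PQ)&=U_{12}^*\,\Delta(Y)\,U_{13}^*=w\cdot U_{13}\Delta(H)U_{13}^*.
\end{aligned}\tag{7}
$$

**Step 3: Cauchy–Schwarz.** Now take $\phi$ and $\lambda$ from Lemma 2 for $w$, and consider the state $\psi=\phi\circ E$ on $N_3$. Since $r\le H\le1$, (7) shows that
$$
\psi(P)=a,\qquad\psi(Q)=b,\qquad\psi(PQ)=\lambda c
$$
for some $a,b,c\in[r,1]$. By Cauchy–Schwarz,
$$
|\lambda c-(a+b-1)|=\big|\psi\big((P-1)(Q-1)\big)\big|\le\sqrt{(2-2a)(2-2b)}\le\varepsilon^2.
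$$
Both $c$ and $a+b-1$ are at least $1-\varepsilon^2$. So (5) gives
$$
\delta(U)=|\lambda-1|\le\frac{\varepsilon^2}{1-\varepsilon^2}.\qquad∎
$$

*Proof of Theorem 1.* Let $q=\varepsilon/(1-\varepsilon^2)$. Then $q<1$, and $t^2/(1-t^2)\le qt$ for $0\le t\le\varepsilon$. Starting from $X^{(0)}=X$, Proposition 3 therefore produces unitaries $X^{(n)}$ with
$$
\delta(X^{(n)})\le\varepsilon q^n,\qquad\|X^{(n+1)}-X^{(n)}\|\le\varepsilon q^n.
$$
They converge in norm to a unitary $V$. Since $\delta$ is norm continuous, $\delta(V)=0$. Moreover,
$$
\|X-V\|\le\frac{\varepsilon}{1-q}=\varepsilon+\frac{\varepsilon^2}{1-\varepsilon-\varepsilon^2}.
$$
If $\varepsilon\le\frac12$, the last denominator is at least $\frac14$. ∎

## 4. Complement: removing the quadratic term

The same tools give a sharper bound.

**Theorem 4.** *Suppose that $(A,\Delta)$ has a right invariant mean, and let $0\le\varepsilon\le\frac12$. Every unitary $\varepsilon$-representation in $M\bar\otimes A$ lies within $\varepsilon+\varepsilon^3$ of a unitary representation in $M\bar\otimes A$. No bound smaller than $\varepsilon$ is possible.*

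*Proof.* We may assume $\varepsilon>0$. Identify $M$ with $M\otimes1\subset N_1$. Testing against functionals $\rho\otimes\alpha$, as in the proof of (3), gives
$$
E(\Delta(Z))=E(Z_{12})=E(Z)\qquad(Z\in N_1).\tag{8}
$$

Let $X$ be a unitary $\varepsilon$-representation, and let $d$ be its distance to the set of unitary representations. Apply Proposition 3 with $\frac12$, then with $\frac13$, and then apply Theorem 1 with $\frac18$. This gives
$$
d\le\tfrac12+\tfrac13+\tfrac18+\tfrac1{55}<1.
$$

Let $V$ be any unitary representation with $t=\|X-V\|<1$, and put $y=E(V^*X)\in M$. By (4), $\operatorname{Re}y\ge1-t^2/2$. As in Step 1, $y=uh$ with $u\in M$ unitary and $h\ge1-t^2/2$. Since $V$ is a unitary representation,
$$
\|\Delta(V^*X)-V_{13}^*(V^*X)_{12}X_{13}\|=\delta(X)\le\varepsilon.
$$
Applying $E$ and using (2) and (8), we get $\|y-V^*yX\|\le\varepsilon$.

Put $V'=u^*Vu$, which is again a unitary representation. Multiplying $y-V^*yX$ on the left by the unitary $X^*u^*V$ gives
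$$
\|X^*V'h-X^*hX\|\le\varepsilon.
$$
Evaluate at the state that Lemma 2 provides for $X^*V'$, and use (5). The result is
$$
(1-t^2/2)\,\|X-V'\|\le\varepsilon.
$$
Since $\|X-V'\|\ge d$ and $t$ can be taken arbitrarily close to $d$, we obtain
$$
g(d)\le\varepsilon,\qquad\text{where }g(s)=s-s^3/2.
$$

In particular, $(1-d)(1-d-d^2)=1-2g(d)\ge0$. Since $d<1$, this forces $d+d^2\le1$, so $d<\frac58$. The function $g$ is increasing on $[0,\frac58]$, and this interval also contains $\varepsilon+\varepsilon^3$. Since $(1+\varepsilon^2)^3\le\frac{125}{64}<2$,
$$
g(\varepsilon+\varepsilon^3)=\varepsilon+\varepsilon^3\Big(1-\tfrac12(1+\varepsilon^2)^3\Big)>\varepsilon\ge g(d).
$$
Hence $d<\varepsilon+\varepsilon^3$, which proves the upper bound.

For the lower bound, take $X=\lambda1$ with $|\lambda|=1$ and $|\lambda-1|=\varepsilon$. Then $\delta(X)=\varepsilon$. Suppose that $V$ is a unitary representation with $\|X-V\|<1$. Then $\|E(V)-\lambda1\|<1$, so $E(V)$ is invertible. Applying $E$ to $\Delta(V)=V_{12}V_{13}$ gives $E(V)=E(V)V$, so $V=1$. The distance from $X$ to the unitary representations is therefore exactly $\varepsilon$. ∎

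I do not know whether the cubic term is necessary.
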